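\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\E}{\mathrm{E}}
\newcommand*{\KE}{\mathrm{KE}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\Cont}{\mathrm{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Hils}{\mathcal{H}}
\newcommand*{\Hilm}{\mathcal{E}}
\newcommand*{\Hilx}{\mathcal{X}}
\newcommand*{\Bound}{\mathcal{L}}
\newcommand*{\Comp}{\mathcal{K}}
\newcommand*{\Null}{\mathcal{I}}
\newcommand*{\Pcomp}{\mathcal{C}}
\newcommand*{\Both}{\mathcal{D}}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
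\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A Short Comparison of KE-Theory and KK-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Meyer's theorem that the transformation from
  Dumitra\c{s}cu's \(\KE^G\) to \(\E^G\) factors through \(\KK^G\).  It
  rests on a Mayer--Vietoris lemma for two ideals, and it shows that
  \(\KK^G\) and \(\KE^G\) are in fact isomorphic for every second
  countable locally compact group~\(G\).
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kasparov's \(\KK\)-theory and the \(\E\)-theory of Connes and Higson are
the two standard bivariant \(\K\)-theories for \(\Cst\)-algebras with a
group action (see \cite{Kasparov, CH, GHT}).  Dumitra\c{s}cu
\cite{Dum02, Dum16} placed a third theory between them.  He constructed
natural, product-preserving transformations
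\[
  \KK^G(A,B)\xrightarrow{\ \Theta\ }\KE^G(A,B)\xrightarrow{\ \Xi\ }\E^G(A,B),
\]
whose composite is the canonical map from \(\KK^G\) to \(\E^G\).

Meyer~\cite{Meyer} proved that \(\Xi\) factors through \(\KK^G\), and
left open whether \(\KE^G\) and \(\KK^G\) agree.  His proof is the only
one known to us.  It brings a cycle into a special form, with a constant
field of Hilbert modules and an invariant operator.  It then lifts the
associated asymptotic morphism to a completely positive one, using
finite-rank approximations and a reparametrisation.  Finally, it reaches
\(\KK^G\) by way of \(\KK^{G\times\Z/2}\).  Our proof needs none of this
machinery, and it also settles the open question.

\begin{theorem}
  \label{the:main}
  For a second countable locally compact group~\(G\) and separable
  \(\Z/2\)-graded \(G\)-\(\Cst\)-algebras \(A\) and~\(B\), the
  map~\(\Xi\) is the composite of a map
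  \(\kappa\colon\KE^G(A,B)\to\KK^G(A,B)\) and the canonical map
  \(\KK^G(A,B)\to\E^G(A,B)\).  In fact, \(\Theta\) is an isomorphism and
  \(\kappa\) is its inverse.
\end{theorem}

The second assertion implies the first, since it gives
\(\Xi=(\Xi\circ\Theta)\circ\kappa\).  So \(\E\)-theory will not appear
again.  It also follows that \(\kappa\) is natural and preserves
products, because \(\Theta\) does.

The idea is as follows.  After one use of the functional calculus, a
\(\KE\)-cycle satisfies Kasparov's axioms modulo the sum of two ideals:
the ideal~\(\Pcomp\) of locally compact operators and the
ideal~\(\Null\) of operators that vanish at infinity.  Thus it is an
ordinary Kasparov cycle \emph{with coefficients in} \(\Pcomp+\Null\).
The intersection \(\Pcomp\cap\Null\) is \(\KK^G\)-contractible.  By a
Mayer--Vietoris argument, the class of the cycle splits uniquely into a
part over~\(\Pcomp\) and a part over~\(\Null\).  The first part can be
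evaluated at a point, which defines~\(\kappa\).  The second part
contributes nothing to \(\KE^G\).  The only completely positive map that
we need is compression by a single multiplier.

Several ingredients are borrowed, although we include their proofs.
Lemma~\ref{lem:normalise} is the opening step of
\cite[Lemma~2.1]{Meyer}, and Lemma~\ref{lem:cutoff} is a variant of
Dumitra\c{s}cu's cut-off construction.  Lemma~\ref{lem:MV} is a
\(\KK\)-version of the Mayer--Vietoris principle for two ideals
(see~\cite{HRY}) and may well be known to experts.  Its proof uses the
familiar device of tensoring with \(\Comp(L^2G)\) to gain equivariance,
and it inverts a semisplit quotient map with contractible kernel.  Both
devices also occur in~\cite{Meyer}.  For trivial groups and gradings,
Dadarlat, Willett and Wu~\cite{DWW} give a related description of
\(\KK\) by operators that asymptotically commute with a fixed
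representation.  We do not use their result.

Section~\ref{sec:cycles} recalls the definition of \(\KE^G\) and extends
\(\Theta\) to cycles that satisfy Kasparov's axioms modulo
\(\Pcomp+\Null\).  Section~\ref{sec:construct} constructs~\(\kappa\) and
proves that it is inverse to~\(\Theta\).

\section{The cycles of KE-theory}
\label{sec:cycles}

We fix~\(G\) as in Theorem~\ref{the:main}.  A \emph{\(G\)-algebra} is a
separable \(\Z/2\)-graded \(\Cst\)-algebra with a continuous action
of~\(G\).  Homomorphisms, ideals and Hilbert modules are graded and
equivariant, and Hilbert modules are countably generated.  Commutators
and tensor products are graded.

Let \(A\) and~\(B\) be \(G\)-algebras, and put \(L\defeq[1,\infty)\) and
\(BL\defeq\Cont_0(L,B)\).  A \emph{field} is a Hilbert
\(BL\)-module~\(\Hilm\) with a homomorphism \(A\to\Bound(\Hilm)\), which
we drop from the notation.  We write \(\Hilm_t\) and~\(x_t\) for the
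fibres of \(\Hilm\) and of \(x\in\Bound(\Hilm)\) at \(t\in L\).  Consider
the closed ideals
\begin{align*}
  \Pcomp(\Hilm)&\defeq\{x\in\Bound(\Hilm) : x\cdot\Cont_0(L)\subseteq\Comp(\Hilm)\},\\
  \Null(\Hilm)&\defeq\{x\in\Bound(\Hilm) : \norm{x_t}\to0\text{ as }t\to\infty\},\\
  \Both(\Hilm)&\defeq\Pcomp(\Hilm)+\Null(\Hilm).
\end{align*}
The first two intersect in \(\Comp(\Hilm)\).  We omit~\(\Hilm\) when it
is clear from the context.

Let \(F\in\Bound(\Hilm)\) be odd and \(G\)-continuous (see
Remark~\ref{rem:continuity}).  Its \emph{defects} are the operators
\[
  (F-F^*)a,\qquad [F,a],\qquad (gF-F)a,\qquad (1-F^2)a
  \qquad\qquad(a\in A,\ g\in G).
\]
Those of the first three kinds are the \emph{linear defects}.  The pair
\((\Hilm,F)\) is
\begin{itemize}
\item a \emph{\(\KE\)-cycle} if its linear defects lie in~\(\Null\) and
  \(a(F^2-1)a^*\ge0\) modulo~\(\Both\) for all \(a\in A\);
\item a \emph{weak cycle} if all its defects lie in~\(\Both\).
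\end{itemize}
Replacing \(B\) by \(B[0,1]\defeq\Cont([0,1],B)\) in these definitions
gives \emph{homotopies} and \emph{weak homotopies}, respectively.  The
homotopy classes of \(\KE\)-cycles form the group \(\KE^G(A,B)\) under
direct sum.  Each of the three ideals~\(\mathcal{J}\) above satisfies
\(\Cont([0,1],\mathcal{J}(\Hilm))\subseteq\mathcal{J}(\Hilm[0,1])\).
Hence a norm-continuous path of \(\KE\)-cycles on a fixed field is a
homotopy.

Let \(\chi(x)\defeq\max\{-1,\min\{x,1\}\}\) and
\(F^\natural\defeq\chi\bigl((F+F^*)/2\bigr)\).

\begin{lemma}
  \label{lem:normalise}
  If \((\Hilm,F)\) is a \(\KE\)-cycle, then \((\Hilm,F^\natural)\) is a
  weak cycle.  It is also a \(\KE\)-cycle homotopic to \((\Hilm,F)\).
\end{lemma}

\begin{proof}
  Put \(H\defeq(F+F^*)/2\).  The operators~\(x\) with
  \([x,a]\in\Null\) and \((gx-x)a\in\Null\) for all \(a,g\) form a
  \(\Cst\)-algebra that contains~\(F\).  Those among them with
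  \(xA\subseteq\Null\) form a closed ideal that contains \(F-H\).  So
  \(F^{(r)}\defeq(1-r)F+rF^\natural\) has its linear defects
  in~\(\Null\) for \(r\in[0,1]\).  Moreover,
  \((F^{(r)})^2a\equiv f_r(H)^2a\) modulo~\(\Null\), where
  \(f_r(x)\defeq(1-r)x+r\chi(x)\).

  Now compute modulo~\(\Both\).  The operator
  \(N\defeq1-(F^\natural)^2\) is the positive part of \(1-H^2\), and it
  commutes with~\(A\).  Therefore
  \[
    0\le Na(H^2-1)a^*N\equiv-aN^3a^*
  \]
  for all \(a\in A\).  This forces \(N^{3/2}a^*\equiv0\), and hence
  \(NA\subseteq\Both\).  So \((\Hilm,F^\natural)\) is a weak cycle.
  Since \(f_r^2\ge\chi^2\), we also get
  \(a((F^{(r)})^2-1)a^*\ge-aNa^*\equiv0\).  Thus the \(F^{(r)}\) form a
  path of \(\KE\)-cycles.
\end{proof}

The next lemma lets us go back from weak cycles to \(\KE\)-cycles.

\begin{lemma}
  \label{lem:cutoff}
  Let \((\Hilm,F)\) be a weak cycle.  There is an even, positive,
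  \(G\)-continuous \(u\in\Pcomp\) such that \([u,a]\), \([u,F]\),
  \(gu-u\) and \((1-u)d\) lie in~\(\Null\) for all \(a\in A\),
  \(g\in G\) and all defects~\(d\) of~\(F\).
\end{lemma}

\begin{proof}
  Choose a dense sequence~\((d_k)\) in the set of defects, and
  \(c_k\in\Pcomp\) with \(d_k-c_k\in\Null\).  By
  \cite[Lemma~1.4]{Kasparov}, \(\Comp(\Hilm)\) has an even approximate
  unit~\((e_n)\) such that \([e_n,a]\to0\), \([e_n,F]\to0\), and
  \(ge_n-e_n\to0\) uniformly on compact subsets of~\(G\).  The functions
  \(h_n(t)\defeq\max\{0,1-|t-n|\}\), \(n\ge1\), form a partition of
  unity on~\(L\).  Each \(h_nc_k\) is compact.  So after passing to a
  subsequence of~\((e_n)\), we have \(\norm{(1-e_n)h_nc_k}<1/n\) for
  \(k\le n\).

  Put \(u\defeq\sum h_ne_n\).  The sum is locally finite on~\(L\), so
  \(u\in\Pcomp\).  The fibre~\(u_t\) is a convex combination of the
  \((e_n)_t\) with \(|n-t|<1\).  Hence \([u,a]\), \([u,F]\) and \(gu-u\)
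  lie in~\(\Null\), and
  \(\norm{gu-u}\le\sup_n\norm{ge_n-e_n}\to0\) as \(g\to1\).  Finally,
  \((1-u)c_k=\sum_n(1-e_n)h_nc_k\) lies in~\(\Null\), and so does
  \((1-u)d_k\).
\end{proof}

A \emph{correction} of a weak cycle \((\Hilm,F)\) is a \(\KE\)-cycle
\((\Hilm,F')\) with \(F'-F\in\Pcomp\).  The operator \((1-u)F\) is a
correction.  Indeed, modulo~\(\Null\) its linear defects are \(1-u\)
times those of~\(F\), and the positivity condition only involves the
class of the operator modulo~\(\Both\).  The line segment between two
corrections consists of corrections.  So all corrections of
\((\Hilm,F)\) have the same class
\[
  \theta(\Hilm,F)\in\KE^G(A,B).
\]
This class is additive for direct sums.  It is invariant under weak
homotopy, because a correction of a weak homotopy restricts to
corrections of its two ends.  By Lemma~\ref{lem:normalise}, the class of
a \(\KE\)-cycle \((\Hilm,F)\) is \(\theta(\Hilm,F^\natural)\).

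A Kasparov cycle \((\Hils,T)\) for \(\KK^G(A,B)\) gives a constant weak
cycle \((\Hils L,T)\).  Dumitra\c{s}cu's map~\(\Theta\) sends
\((\Hils,T)\) to the family \((1-v_t)T(1-v_t)\), where \((v_t)_{t\in L}\)
is a quasi-central, quasi-invariant approximate unit for \(\Comp(\Hils)\)
(see \cite[Section~5]{Dum02}).  This family is a correction of the
constant one.  So
\[
  \Theta[\Hils,T]=\theta(\Hils L,T).
\]

\begin{lemma}
  \label{lem:one_ideal}
  Let \((\Hilm,F)\) be a weak cycle.
  \begin{enumerate}
  \item If all its defects lie in~\(\Pcomp\), then its fibre
    \((\Hilm_1,F_1)\) at \(t=1\) is a Kasparov cycle and
    \(\theta(\Hilm,F)=\Theta[\Hilm_1,F_1]\).
  \item If all its defects lie in~\(\Null\), then \(\theta(\Hilm,F)=0\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Pull \((\Hilm,F)\) back along the map \([0,1]\times L\to L\),
  \((s,t)\mapsto1+s(t-1)\).  The defects stay in~\(\Pcomp\) because this
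  map sends compact sets to compact sets.  We obtain a weak homotopy
  from \((\Hilm_1L,F_1)\) to \((\Hilm,F)\).

  (2) The constant operator~\(F\) on \(\Cont_0((0,1],\Hilm)\) has its
  defects in~\(\Null\).  So it is a weak homotopy from the zero cycle to
  \((\Hilm,F)\).
\end{proof}

\begin{remark}
  \label{rem:continuity}
  The definition in~\cite{Meyer} does not list \(G\)-continuity of~\(F\).
  This makes no difference to the group.  Given a cycle without this
  property, choose \(h\in\Cont_c(G)\) with \(h\ge0\) and \(\int h=1\).
  The strict integral \(F^\flat\defeq\int h(g)\,gF\,\mathrm{d}g\) is
  \(G\)-continuous.  By dominated convergence, \((F^\flat-F)a\) and
  \(a(F^\flat-F)\) lie in~\(\Null\).  Hence the segment from \(F\)
  to~\(F^\flat\) is a homotopy.  Homotopies can be smoothed in the same
  way.
\end{remark}

\section{Constructing Kasparov cycles from KE-cycles}
\label{sec:construct}

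We use two standard properties of \(\KK^G\) besides its basic
functoriality and homotopy invariance.  The first is Morita invariance:
a full Hilbert \(D\)-module~\(\Hilx\) is a \(\KK^G\)-equivalence between
\(\Comp(\Hilx)\) and~\(D\).  The second is excision: an extension of
\(G\)-algebras with an equivariant, grading-preserving, completely
positive, contractive section induces a long exact sequence for
\(\KK^G_*(A,-)\).  See \cite[Theorem~1.1]{Skandalis} for trivial~\(G\)
and \cite[Section~7]{BS} in general.

\begin{lemma}
  \label{lem:MV}
  Let a \(G\)-algebra~\(D\) be the sum of two closed ideals \(C\)
  and~\(I\), with inclusion maps \(i\) and~\(j\).  If \(K\defeq C\cap I\)
  is \(\KK^G\)-equivalent to~\(0\), then
  \[
    (i_*,j_*)\colon\KK^G(A,C)\oplus\KK^G(A,I)\to\KK^G(A,D)
  \]
  is an isomorphism.
\end{lemma}

\begin{proof}
  Let \(P\defeq\{(c,d)\in C\oplus D : c-d\in I\}\).  The first
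  coordinate projection \(P\to C\) has kernel \(0\oplus I\) and is split
  by the homomorphism \(c\mapsto(c,c)\).  So
  \(\KK^G(A,P)\cong\KK^G(A,C)\oplus\KK^G(A,I)\).  This identifies
  \((i_*,j_*)\) with~\(q_*\), where \(q\colon P\to D\) is the second
  coordinate projection.  The kernel of~\(q\) is \(K\oplus0\).

  We have \(D/K=C/K\oplus I/K\).  The projection~\(p\) onto the first
  summand is an even, \(G\)-invariant multiplier of \(D/K\).  A
  surjection of separable \(\Cst\)-algebras extends to a surjection of
  their multiplier algebras \cite[Proposition~3.12.10]{Pedersen}.  So
  \(p\) lifts to a multiplier~\(m\) of~\(D\), which we may take even and
  with \(0\le m\le1\).  Then \(mdm\in C\) and \(d-mdm\in I\) for
  \(d\in D\).  Hence
  \[
    d\mapsto(mdm,d)
  \]
  is a grading-preserving, completely positive, contractive section
  for~\(q\).

  To make it equivariant, define \(\tilde m\) on \(L^2(G,D)\) by
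  \((\tilde m\xi)(g)\defeq g(m)\xi(g)\).  This is a \(G\)-invariant
  multiplier of \(D\otimes\Comp(L^2G)\) that lifts \(p\otimes1\).  So the
  same formula with \(\tilde m\) in place of~\(m\) gives an equivariant
  section for \(q\otimes\mathrm{id}_{\Comp(L^2G)}\).  By excision and
  Morita invariance, \(q_*\) is an isomorphism.
\end{proof}

Now let \((\Hilm,F)\) be a weak cycle.  We first add to~\(\Hilm\) a
summand \(BL\) on which \(A\) and~\(F\) act by zero, and keep the
notation.  This makes \(\Hilm\) full, and it does not change
\(\theta(\Hilm,F)\) by Lemma~\ref{lem:one_ideal}(2).

For a \(G\)-algebra \(R\subseteq\Bound(\Hilm)\), put
\[
  C\defeq R\cap\Pcomp,\qquad I\defeq R\cap\Null,\qquad D\defeq C+I.
\]
Call \(R\) \emph{large} if it contains \(\Comp(\Hilm)\), \(F\) and the
image of~\(A\), and \(D\) contains all defects of~\(F\).  The
\(G\)-algebra generated by \(\Comp(\Hilm)\), \(F\), \(A\) and the
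operator~\(u\) of Lemma~\ref{lem:cutoff} is large, because
\(d=ud+(1-u)d\).  A \(G\)-algebra that contains a large one is again
large.

Let \(R\) be large.  Then \(A\) and~\(F\) act on the ideal~\(D\) by
multipliers, and \((D,F)\) is a Kasparov cycle for \(\KK^G(A,D)\).  The
intersection \(C\cap I=\Comp(\Hilm)\) is Morita equivalent to the
contractible \(G\)-algebra \(BL\).  So Lemma~\ref{lem:MV} gives a unique
decomposition
\begin{equation}
  \label{eq:split}
  [D,F]=i_*y+j_*z,\qquad y\in\KK^G(A,C),\quad z\in\KK^G(A,I).
\end{equation}
The algebra~\(C\) acts on the fibre~\(\Hilm_1\) by compact operators.
So \((\Hilm_1,0)\) is a cycle for \(\KK^G(C,B)\), and we define
\[
  \kappa_0(\Hilm,F)\defeq y\otimes_C[\Hilm_1,0]\in\KK^G(A,B).
\]
Explicitly, if \(y=[\Hilx,T]\), then
\(\kappa_0(\Hilm,F)=[\Hilx\otimes_C\Hilm_1,T\otimes1]\).

Classes such as \([D,F]\) are natural in the following sense.  Let
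\(\rho\colon R\to R'\) be a homomorphism of \(G\)-algebras that maps an
ideal~\(J\) into an ideal~\(J'\).  If the defects of~\(F\) lie in~\(J\),
then
\begin{equation}
  \label{eq:natural}
  \rho_*[J,F]=[J',\rho(F)].
\end{equation}
A homotopy between these cycles is given by the constant operator
\(\rho(F)\) on the right ideal
\(\{f\in J'[0,1] : f(0)\in\overline{\rho(J)J'}\}\).

\begin{lemma}
  \label{lem:well_defined}
  The class \(\kappa_0(\Hilm,F)\) is independent of~\(R\) and invariant
  under weak homotopy.
\end{lemma}

\begin{proof}
  Let \(\beta\colon B\to B'\) be a surjective homomorphism, and let
  \((\Hilm',F')\) be the weak cycle over~\(B'\) induced from
  \((\Hilm,F)\).  The induced homomorphism
  \(\rho\colon\Bound(\Hilm)\to\Bound(\Hilm')\) maps \(\Pcomp\)
  to~\(\Pcomp\) and \(\Null\) to~\(\Null\).  Choose large algebras \(R\)
  and~\(R'\) with \(\rho(R)\subseteq R'\).  Then
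  \(\rho_*[D,F]=[D',F']\) by~\eqref{eq:natural}.  Uniqueness
  in~\eqref{eq:split} gives \(y'=\rho_*y\).  Since
  \(\Hilm'_1=\Hilm_1\otimes_\beta B'\), it follows that
  \[
    \kappa_0(\Hilm',F')=\beta_*\kappa_0(\Hilm,F),
  \]
  where the two sides are computed with \(R'\) and~\(R\), respectively.
  Taking \(\beta=\mathrm{id}\) proves independence of~\(R\), because any
  two large algebras are contained in a third.  Taking for~\(\beta\) the
  two endpoint evaluations \(B[0,1]\to B\) proves homotopy invariance,
  because they induce the same map on \(\KK^G\).
\end{proof}

The operation \(F\mapsto F^\natural\) commutes with endpoint
evaluations.  So Lemmas \ref{lem:normalise} and~\ref{lem:well_defined}
give a well-defined map
\[
  \kappa\colon\KE^G(A,B)\to\KK^G(A,B),\qquad
  [\Hilm,F]\mapsto\kappa_0(\Hilm,F^\natural).
\]
The following proposition completes the proof of Theorem~\ref{the:main}.

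\begin{proposition}
  The maps \(\Theta\) and~\(\kappa\) are inverse to each other.
\end{proposition}

\begin{proof}
  To prove \(\Theta\circ\kappa=\mathrm{id}\), it suffices to show
  \(\Theta\kappa_0(\Hilm,F)=\theta(\Hilm,F)\) for each weak cycle
  \((\Hilm,F)\).  Choose a large algebra~\(R\), and let \((\Hilx,T)\) be
  any Kasparov cycle for \(\KK^G(A,D)\).  Each \(\xi\in\Hilx\) gives an
  adjointable operator \(V_\xi\colon\Hilm\to\Hilx\otimes_D\Hilm\),
  \(\zeta\mapsto\xi\otimes\zeta\).  The rank-one operators
  \(\lvert\xi d\rangle\langle\eta\rvert\) with \(\xi,\eta\in\Hilx\) and
  \(d\in D\) span a dense subspace of \(\Comp(\Hilx)\), and
  \begin{equation}
    \label{eq:rank_one}
    \lvert\xi d\rangle\langle\eta\rvert\otimes1=V_\xi\,d\,V_\eta^*.
  \end{equation}
  This lies in \(\Both(\Hilx\otimes_D\Hilm)\) because
  \(d\in\Both(\Hilm)\).  So \((\Hilx\otimes_D\Hilm,T\otimes1)\) is a
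  weak cycle.  Since \(D[0,1]\subseteq\Both(\Hilm[0,1])\), the same
  construction turns homotopies into weak homotopies.  Thus we get an
  additive map
  \[
    \tau\colon\KK^G(A,D)\to\KE^G(A,B),\qquad
    [\Hilx,T]\mapsto\theta(\Hilx\otimes_D\Hilm,T\otimes1).
  \]

  We apply \(\tau\) to the three terms in~\eqref{eq:split}.  Since \(D\)
  contains \(\Comp(\Hilm)\), we have \(D\otimes_D\Hilm=\Hilm\) and hence
  \(\tau[D,F]=\theta(\Hilm,F)\).  Next, write \(y=[\Hilx,T]\) with a
  Hilbert \(C\)-module~\(\Hilx\).  Then
  \(\tau(i_*y)=\theta(\Hilx\otimes_C\Hilm,T\otimes1)\).  The defects of
  this weak cycle lie in~\(\Pcomp\), by~\eqref{eq:rank_one} with
  \(d\in C\).  So \(\tau(i_*y)=\Theta\kappa_0(\Hilm,F)\) by
  Lemma~\ref{lem:one_ideal}(1).  In the same way, \(z\) gives a weak
  cycle with defects in~\(\Null\), and \(\tau(j_*z)=0\) by
  Lemma~\ref{lem:one_ideal}(2).  Therefore
  \(\theta(\Hilm,F)=\Theta\kappa_0(\Hilm,F)\).

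  To prove \(\kappa\circ\Theta=\mathrm{id}\), represent a class in
  \(\KK^G(A,B)\) by \((\Hils,T)\) with \(T=T^*\) and \(\norm{T}\le1\).
  Its image under~\(\Theta\) is the class of a correction
  \((\Hils L,F)\) of \((\Hils L,T)\).  Modulo~\(\Pcomp\) we have
  \(F^\natural\equiv T^\natural=T\).  So the defects of~\(F^\natural\)
  lie in~\(\Pcomp\), and hence in~\(C\) for any algebra~\(R\) that is
  large for~\(F^\natural\).  Now \eqref{eq:natural} gives
  \([D,F^\natural]=i_*[C,F^\natural]\), that is, \(y=[C,F^\natural]\).
  Since \(C\) acts nondegenerately on the fibre at \(t=1\), the class
  \(\kappa\Theta[\Hils,T]\) is represented by that fibre.  Apart from
  the degenerate summand that we added, it is a compact perturbation of
  \((\Hils,T)\).
\end{proof}

\end{document}
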